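\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathbb H}
\newcommand{\gm}{\gamma_{\mathrm{mix}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A pathwise proof of the diffusion limit for a kinetic equation with an unbounded random source}
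\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
We give a short proof of Rakotonirina-Ricquebourg's theorem on the diffusion limit of a linear kinetic equation with a fast, unbounded random source. An exponential change of unknown splits the problem into a deterministic diffusion limit and an invariance principle for the time integral of the source. No perturbed test function, martingale problem or stopping time is used. The proof requires only a moment of order $p>2$ of the source, and it gives convergence in $L^2$ in time and space without the hypotheses of an averaging lemma.

\tableofcontents

\section{Introduction}

This article concerns a kinetic equation in which two diffusion limits take place at once. The first is the passage from a transport equation with frequent collisions to a parabolic equation, which goes back to \cite{LK,BLP}; see \cite{LT,DGP} for proofs by compactness. The second is the passage from a rapidly varying random coefficient to a white noise, which goes back to Has'minskii \cite{Has} and is usually treated by the perturbed test functions of Papanicolaou, Stroock and Varadhan \cite{PSV}.

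The equation, posed for $(t,x,v)\in\R^+\times\T\times V$, is
\begin{equation}\label{eq:kinetic}
\partial_t f^\epsilon+\frac1\epsilon a(v)\cdot\nabla_x f^\epsilon
=\frac1{\epsilon^2}(\rho^\epsilon\M-f^\epsilon)+\frac1\epsilon\,\bar m(t/\epsilon^2,x)f^\epsilon,
\qquad f^\epsilon(0)=f_0^\epsilon .
\end{equation}
Here $(V,\mu)$ is a probability space, $\rho^\epsilon=\int_Vf^\epsilon d\mu$ is the density, $\M(v)$ is the equilibrium profile, and $\bar m$ is a centered stationary Markov process. Debussche and Vovelle \cite{DV} proved that, for bounded $\bar m$, the density converges in distribution in $C([0,T],H^{-\sigma}(\T))$ to the solution of
\begin{equation}\label{eq:strato}
d\rho=\Div(K\nabla\rho)\,dt+\rho\circ Q^{1/2}dW(t).
\end{equation}
Rakotonirina-Ricquebourg \cite[Theorem 2.1]{RR} replaced boundedness by moment conditions. Under a further hypothesis on the velocities, the same theorem gives convergence in $L^2([0,T],L^2(\T))$. The proof in \cite{RR}, the only one we know, builds two correctors, stops the process at two random times, passes to the limit in stopped martingale problems, extends the limit beyond the stopping time, and applies an averaging lemma. Perturbed test functions are also the tool in the related works \cite{DDV,BR}.

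We reprove both parts of that theorem, under weaker hypotheses, by treating the two limits separately. Let
\begin{equation}\label{eq:zeta}
\zeta^\epsilon(t)=\epsilon\int_0^{t/\epsilon^2}\bar m(s)\,ds .
\end{equation}
The function $e^{-\zeta^\epsilon}f^\epsilon$ solves a kinetic equation which involves $\nabla_x\zeta^\epsilon$ but not $\partial_t\zeta^\epsilon$. Its diffusion limit is therefore a deterministic question, stable under uniform convergence of the path $\zeta^\epsilon$. The only random limit left to compute is that of $\zeta^\epsilon$ itself. This reduction uses that the equation is linear and that $\bar m$ does not depend on $v$.

The ingredients have the following origins. The change of unknown is the transformation of Doss \cite{Doss} and Sussmann \cite{Sus}, a standard tool for stochastic PDEs with linear multiplicative noise \cite{BRo}. The process $\zeta^\epsilon$ and its convergence already appear in \cite{RR}, where $e^{2\zeta^\epsilon}$ serves as a weight in an energy estimate; our Lemma~\ref{lem:energy} is that estimate written in the new unknown. Combining continuity in the driving path with an invariance principle is the method of \cite{Marty,dBD} for Schr\"odinger equations with a scalar noise. Without noise, compensated compactness is known to give strong convergence of the density \cite{LT,DGP}, and Section~\ref{sec:strong} is a direct Fourier version of that idea. Our proof of the invariance principle follows the method of asymptotically independent increments \cite[Section 19]{Bil}, with a moment bound modeled on those of Dedecker and Doukhan \cite{DD}. No result of \cite{DV} or \cite{RR} is used.

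Section~\ref{sec:main} states the assumptions and the theorem. Section~\ref{sec:prelim} contains the change of unknown and the basic estimates. The deterministic limit is proved in Section~\ref{sec:det} and the invariance principle in Section~\ref{sec:aux}. Section~\ref{sec:limit} solves \eqref{eq:strato}, and Section~\ref{sec:end} concludes.

\section{Assumptions and main result}\label{sec:main}

We write $L^2_x$, $H^s_x$, $C^k_x$ for the usual spaces on $\T=\R^d/\mathbb Z^d$, and $(\cdot,\cdot)$ for the inner product of $L^2_x$ and the duality it induces. Fourier modes are indexed by $\kappa\in2\pi\mathbb Z^d$. We fix $T>0$ and abbreviate $C([0,T],Y)$ and $L^q([0,T],Y)$ to $C_TY$ and $L^q_TY$. Let $L^2(\M^{-1})=L^2(\T\times V,dx\,\M^{-1}d\mu)$, and let $(\F_t)_{t\ge0}$ be a filtration satisfying the usual conditions.

\begin{assumption}\label{as:a}
The function $\M$ is positive and $\int_V\M\,d\mu=1$. The function $a:V\to\R^d$ is bounded, $\int_Va\M\,d\mu=0$, and the matrix $K=\int_Va\otimes a\,\M\,d\mu$ is positive definite.
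\end{assumption}

\begin{assumption}\label{as:init}
The $L^2(\M^{-1})$-valued random variables $f_0^\epsilon$, $\epsilon\in(0,1)$, are $\F_0$-measurable, and
\[
\lim_{R\to\infty}\sup_\epsilon\mathbb P\big(\norm{f_0^\epsilon}_{L^2(\M^{-1})}>R\big)=0 .
\]
As $\epsilon\to0$, $\rho_0^\epsilon=\int_Vf_0^\epsilon d\mu$ converges in distribution in $L^2_x$ to some $\rho_0$.
\end{assumption}

\subsection{Driving random term}

Let $E=C_x^{2\lfloor d/2\rfloor+4}$, normed by the sum of the supremum norms of the derivatives.

\begin{assumption}\label{as:markov}
The processes $m(\cdot,n)$, with $m(0,n)=n\in E$, form a homogeneous Markov family with c\`adl\`ag paths in $E$ and a centered invariant law $\nu$. The process $\bar m$ is the corresponding c\`adl\`ag stationary Markov process, relative to $(\F_t)$, with marginal law $\nu$.
\end{assumption}

\begin{assumption}\label{as:moment}
For some $p>2$, $\int_E\norm n_E^p\,d\nu(n)<\infty$.
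\end{assumption}

\begin{assumption}\label{as:mix}
There is a nonnegative $\gm\in L^1(\R^+)$ such that, for all $n,n'\in E$, the processes $m(\cdot,n)$ and $m(\cdot,n')$ can be coupled so that
\[
\E\norm{m(t,n)-m(t,n')}_E\le\gm(t)\norm{n-n'}_E\qquad\text{for all }t\ge0 .
\]
\end{assumption}

\subsection{Main result}

For $t\in\R$, let $c_{x,y}(t)=\E[\bar m(s,x)\bar m(s+t,y)]$, where $s\ge\max(0,-t)$ is arbitrary. Set
\[
k(x,y)=\int_\R c_{x,y}(t)\,dt,\qquad F(x)=k(x,x),\qquad Q\xi(x)=\int_{\T}k(x,y)\xi(y)\,dy .
\]
We shall see that the first integral converges and that $Q$ is symmetric, nonnegative and of trace class on $L^2_x$. Let $q_i$ be its positive eigenvalues and $F_i$ corresponding orthonormal eigenfunctions. Write $\Delta_K=\Div(K\nabla\,\cdot\,)$. As in \cite{RR}, equation \eqref{eq:strato} is understood in It\^o form.

\begin{definition}\label{def:weak}
Let $(B_i)$ be independent standard Brownian motions relative to a complete filtration $(\mathcal G_t)$, and let $\rho_0$ be $\mathcal G_0$-measurable with values in $L^2_x$. A weak solution of \eqref{eq:strato} is an adapted process $\rho$ with paths in $L^\infty_TL^2_x\cap C_TH^{-1}_x$ such that, for all $\xi\in H^2_x$ and $t\in[0,T]$, almost surely,
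\begin{equation}\label{eq:weak}
(\rho(t),\xi)=(\rho_0,\xi)+\int_0^t\big(\rho,\Delta_K\xi+\tfrac12F\xi\big)\,ds+\sum_i\sqrt{q_i}\int_0^t(F_i\rho,\xi)\,dB_i .
\end{equation}
\end{definition}

By interpolation, replacing $H^{-1}_x$ by any $H^{-\sigma}_x$, $\sigma>0$, does not change this class of paths.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:a}--\ref{as:mix}, equation \eqref{eq:strato} has a unique weak solution $\rho$ with initial value $\rho_0$, and the law of $\rho$ is determined by that of $\rho_0$. For all $T>0$ and $\sigma>0$, the density $\rho^\epsilon$ converges in distribution to $\rho$, as $\epsilon\to0$, both in $C([0,T],H^{-\sigma}_x)$ and in $L^2([0,T],L^2_x)$.
\end{theorem}

\begin{remark}
This contains both assertions of \cite[Theorem 2.1]{RR}. Our Assumptions \ref{as:a}--\ref{as:mix} follow, in order, from Assumptions 1--2, 4, 5, 6 and 8 there. We have made explicit two conventions used in Section~4.1 of that paper: $f_0^\epsilon$ is $\F_0$-measurable, and the Markov property holds relative to $(\F_t)$. The data may depend on $\bar m(0)$. We do not need Assumption~3 of \cite{RR} (for the averaging lemma), Assumption~7 (further moments), or Assumptions 9 and 10 (on the generator of $\bar m$). In particular, the convergence in $L^2_TL^2_x$ also holds for discrete velocities.
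\end{remark}

\subsection{Strategy of the proof of Theorem \ref{thm:main}}

It suffices to treat $\sigma\in(0,1]$. Let $\ell=\lfloor d/2\rfloor+3$. Then
\[
E\subset H^{\ell+1}_x\subset H^\ell_x\subset C^2_x,
\]
the middle embedding is compact, and $H^\ell_x$ is a Banach algebra. We work in the separable Banach spaces
\[
Z=\{z\in C_TH^\ell_x: z(0)=0\},\qquad X=C_TH^{-\sigma}_x\cap L^2_TL^2_x,
\]
where $X$ carries the sum of the two norms. We write $\rho^\epsilon=\Gamma^\epsilon(f_0^\epsilon/\M,\zeta^\epsilon)$ for a deterministic map $\Gamma^\epsilon$ with values in $X$, and prove three statements.
\begin{enumerate}
\item The maps $\Gamma^\epsilon$ converge to a continuous map $\Gamma:L^2_x\times Z\to X$ (Proposition~\ref{prop:det}).
\item The pair $(\rho_0^\epsilon,\zeta^\epsilon)$ converges in distribution to $(\rho_0,\zeta)$, where $\zeta$ is a Wiener process of covariance $Q$ independent of $\rho_0$ (Proposition~\ref{prop:clt}).
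\item The process $\Gamma(\rho_0,\zeta)$ is the weak solution of \eqref{eq:strato} (Proposition~\ref{prop:ito}).
\end{enumerate}
The theorem then follows from the continuous mapping theorem.

\section{Preliminary results}\label{sec:prelim}

\subsection{A consequence of the mixing property}

Set $I(s,t)=\int_s^t\bar m(t')\,dt'$ and $w(n)=\norm n_E+\int_E\norm{n'}_Ed\nu(n')$. By Assumption~\ref{as:moment}, $w\in L^p(\nu)$.

\begin{lemma}\label{lem:mix}
If $G:E\to\R$ is $1$-Lipschitz and $s,t\ge0$, then almost surely
\begin{align}
\big|\E[G(\bar m(s+t))\mid\F_s]-\E G(\bar m(t))\big|&\le\gm(t)\,w(\bar m(s)),\label{eq:mix1}\\
\big|\E[G(I(s,s+t))\mid\F_s]-\E G(I(0,t))\big|&\le\norm{\gm}_{L^1}w(\bar m(s)).\label{eq:mix2}
\end{align}
\end{lemma}

\begin{proof}
Let $h(n)=\E G\big(\int_0^tm(t',n)\,dt'\big)$, which is defined for $\nu$-almost every $n$. By the Markov property, the left-hand side of \eqref{eq:mix2} equals $|h(\bar m(s))-\int h\,d\nu|$. The coupling gives $|h(n)-h(n')|\le\norm{\gm}_{L^1}\norm{n-n'}_E$, and we integrate this against $d\nu(n')$. For \eqref{eq:mix1}, do the same with $h(n)=\E G(m(t,n))$.
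\end{proof}

Taking $G(n)=n(y)$ in \eqref{eq:mix1} gives $|c_{x,y}(t)|\le\gm(t)\int w^2d\nu$ for $t\ge0$. Since $c_{x,y}(-t)=c_{y,x}(t)$, the function $c_{x,y}$ is integrable, and $k$ is well defined and bounded.

\subsection{Pathwise solutions and change of unknown}

Let $\HH=L^2(\T\times V,dx\,\M d\mu)$, with norm $\norm\cdot$ and inner product $(\cdot,\cdot)_\HH$, and let $\av h=\int_Vh\,\M d\mu$. The map $f\mapsto f/\M$ is an isometry from $L^2(\M^{-1})$ onto $\HH$, and $h\mapsto\av h$ is the orthogonal projection of $\HH$ onto $L^2_x$.

Kinetic equations are understood in the mild sense, as in \cite{RR}. That is, $h\in C_T\HH$ solves $\partial_th+\epsilon^{-1}a\cdot\nabla h=S$, with $S\in L^1_T\HH$, if $t\mapsto h(t,x+ta(v)/\epsilon,v)$ is a primitive in $\HH$ of $t\mapsto S(t,x+ta(v)/\epsilon,v)$. The equation then holds in the sense of distributions in $(t,x)$. Since these translations are unitary,
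\begin{equation}\label{eq:norm}
\frac d{dt}\norm h^2=2(S,h)_\HH .
\end{equation}
When $S(t)$ is a linear function of $h(t)$, bounded uniformly in $t$, Picard iteration gives a unique solution. This defines $f^\epsilon$, because a c\`adl\`ag path is bounded on compact intervals. It also defines, for $g_0\in\HH$ and $z\in Z$, the solution $g$ of
\begin{equation}\label{eq:g}
\epsilon\,\partial_tg+a\cdot(\nabla+\nabla z)g=-r,\qquad g(0)=g_0,
\qquad\text{where}\quad u=\av g,\quad r=\frac{g-u}\epsilon .
\end{equation}
We set $\Gamma^\epsilon(g_0,z)=e^zu$. For fixed $\epsilon$, the map $\Gamma^\epsilon:\HH\times Z\to X$ is continuous by Gronwall's lemma.

\begin{lemma}\label{lem:change}
Almost surely, $\rho^\epsilon=\Gamma^\epsilon(f_0^\epsilon/\M,\zeta^\epsilon)$.
\end{lemma}

\begin{proof}
The function $h=f^\epsilon/\M$ satisfies $\av h=\rho^\epsilon$ and
\[
\partial_th+\epsilon^{-1}a\cdot\nabla h=\epsilon^{-2}(\av h-h)+h\,\partial_t\zeta^\epsilon .
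\]
Along the lines $t\mapsto(t,x+ta(v)/\epsilon)$, the function $e^{-\zeta^\epsilon}$ is Lipschitz, uniformly in $(x,v)$, with derivative $-(\partial_t\zeta^\epsilon+\epsilon^{-1}a\cdot\nabla\zeta^\epsilon)e^{-\zeta^\epsilon}$. It does not depend on $v$, so it commutes with $\av\cdot$. By the product rule, $g=e^{-\zeta^\epsilon}h$ solves \eqref{eq:g} with $z=\zeta^\epsilon$, and $\rho^\epsilon=e^{\zeta^\epsilon}\av g$.
\end{proof}

\subsection{Energy estimate}

\begin{lemma}\label{lem:energy}
Let $\beta=\norm{a\cdot\nabla z}_{L^\infty([0,T]\times\T\times V)}$. For all $\epsilon>0$ and $t\in[0,T]$, the solution of \eqref{eq:g} satisfies
\[
\norm{g(t)}^2+\int_0^t\norm{r(s)}^2ds\le e^{4\beta^2t}\norm{g_0}^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi=a\cdot\nabla z$. Since $\av r=0$, we have $(r,g)_\HH=\epsilon\norm r^2$. Since $\av\phi=0$, we have $(\phi u,u)_\HH=0$, and so $(\phi g,g)_\HH=(\phi(g-u),g+u)_\HH=\epsilon(\phi r,g+u)_\HH$. Thus \eqref{eq:norm} and $\norm u\le\norm g$ give
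\[
\frac d{dt}\norm g^2+2\norm r^2=-2(\phi r,g+u)_\HH\le4\beta\norm r\norm g\le\norm r^2+4\beta^2\norm g^2 .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\section{The deterministic diffusion limit}\label{sec:det}

Given $\rho_0\in L^2_x$ and $z\in Z$, consider the problem
\begin{equation}\label{eq:u}
\partial_tu=e^{-z}\Delta_K(e^zu),\qquad u(0)=\rho_0,\qquad u\in L^\infty_TL^2_x\cap C_TH^{-1}_x .
\end{equation}
As $z\in C_TC^2_x$, the right-hand side of the equation belongs to $L^\infty_TH^{-2}_x$.

\begin{proposition}\label{prop:det}
Problem \eqref{eq:u} has a unique solution $u$, and $\Gamma(\rho_0,z)=e^zu$ defines a continuous map $\Gamma:L^2_x\times Z\to X$. If $\epsilon_n\to0$, if $(g_{0,n})$ is bounded in $\HH$, and if $(\av{g_{0,n}},z_n)\to(\rho_0,z)$ in $L^2_x\times Z$, then
\begin{equation}\label{eq:conv}
\Gamma^{\epsilon_n}(g_{0,n},z_n)\longrightarrow\Gamma(\rho_0,z)\quad\text{in }X .
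\end{equation}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Uniqueness}\label{sec:uniq}

Let $u$ solve \eqref{eq:u} with $\rho_0=0$. Expanding the right-hand side gives $\partial_tu=\Delta_Ku+S$, where
\[
S=2\Div(uK\nabla z)+(\nabla z\cdot K\nabla z-\Delta_Kz)u,\qquad\norm S_{H^{-1}_x}\le C\norm u_{L^2_x}.
\]
With $\lambda_\kappa=\kappa\cdot K\kappa$, the Fourier coefficients satisfy $\hat u_\kappa'=-\lambda_\kappa\hat u_\kappa+\hat S_\kappa$. By Young's inequality,
\[
\frac d{dt}|\hat u_\kappa|^2\le|\hat u_\kappa|^2+\frac{|\hat S_\kappa|^2}{1+\lambda_\kappa}.
\]
Integrate in time and sum over $\kappa$. As $K$ is positive definite, we get $\norm{u(t)}_{L^2_x}^2\le C\int_0^t\norm{u(s)}_{L^2_x}^2ds$, so $u=0$. The same argument applies on any interval $[0,t]\subset[0,T]$.

\subsection{Compactness and identification of the limit}

Take sequences as in the proposition, with $\epsilon_n\le1$, and let $g_n,u_n,r_n$ be given by \eqref{eq:g}. The fields $b_n=\nabla z_n$ converge uniformly to $b=\nabla z$. By Lemma~\ref{lem:energy},
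\begin{equation}\label{eq:bounds}
\norm{g_n}_{C_T\HH}+\norm{r_n}_{L^2_T\HH}\le C .
\end{equation}
Hence the flux $J_n=\av{ar_n}$ is bounded in $L^2_TL^2_x$. Insert $g_n=u_n+\epsilon_nr_n$ into \eqref{eq:g}, and average against $1$ and against $a$. Since $\av a=0$ and $\av{r_n}=0$, this gives
\begin{gather}
\partial_tu_n+(\nabla+b_n)\cdot J_n=0,\label{eq:m1}\\
J_n+K(\nabla+b_n)u_n=-\epsilon_n^2\partial_tJ_n-\epsilon_n\big\langle a\,\big(a\cdot(\nabla+b_n)r_n\big)\big\rangle .\label{eq:m2}
\end{gather}

By \eqref{eq:bounds} and \eqref{eq:m1}, $u_n$ is bounded in $C_TL^2_x$ and $\partial_tu_n$ is bounded in $L^2_TH^{-1}_x$. So $(u_n)$ is equicontinuous in $H^{-1}_x$ and, by interpolation, in $H^{-\sigma}_x$. By Ascoli's theorem, every subsequence has a further subsequence along which $u_n\to u$ in $C_TH^{-\sigma}_x$ and weakly-$*$ in $L^\infty_TL^2_x$, and $J_n\to J$ weakly in $L^2_TL^2_x$. In particular $u(0)=\rho_0$.

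The right-hand side of \eqref{eq:m2} tends to $0$ in the sense of distributions, by \eqref{eq:bounds}. In the limit,
\[
J=-K(\nabla+b)u,\qquad\partial_tu=(\nabla+b)\cdot K(\nabla+b)u=e^{-z}\Delta_K(e^zu).
\]
Thus $u$ solves \eqref{eq:u}. By uniqueness, the whole sequence $u_n$ converges to $u$ in $C_TH^{-\sigma}_x$. The choice $g_{0,n}=\rho_0$, $z_n=z$ shows that \eqref{eq:u} always has a solution.

\subsection{Strong convergence}\label{sec:strong}

Let $\Pi_N$ be the projection onto the modes $|\kappa|\le N$. We claim that, for all $n$ and all $N\ge1$,
\begin{equation}\label{eq:high}
\norm{(1-\Pi_N)u_n}_{L^2_TL^2_x}\le C\big(N^{-1}+\sqrt{\epsilon_n}\big).
\end{equation}
We drop the index $n$ while proving this. Let $\chi(t)=\min\{1,\epsilon^{-1}\operatorname{dist}(t,\R\setminus[0,T])\}$, so that $\epsilon|\chi'|\le1$. On $\R\times\T\times V$, the function $\chi g$, extended by zero, satisfies
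\[
(\epsilon\partial_t+a\cdot\nabla)(\chi g)=S,\qquad S=\epsilon\chi'g-\chi\,(a\cdot b\,g+r),
\]
and $S$ is bounded in $L^2(\R,\HH)$ by \eqref{eq:bounds}. Take the Fourier transform in $(t,x)$, with dual variables $(\tau,\kappa)$, and put $P(v)=\epsilon\tau+a(v)\cdot\kappa$. Then
\begin{equation}\label{eq:symbol}
iP\,\widehat{\chi u}=\hat S-i\epsilon P\,\widehat{\chi r}.
\end{equation}
By Assumption~\ref{as:a}, $\av{P^2}=\epsilon^2\tau^2+\kappa\cdot K\kappa$, so both $|\kappa|$ and $\sup_v|P|$ are at most $C\av{P^2}^{1/2}$. Now $\widehat{\chi u}$ does not depend on $v$. Taking the norm of \eqref{eq:symbol} in $L^2(\M d\mu)$ and dividing by $\av{P^2}^{1/2}$, we obtain, for $\kappa\neq0$,
\[
|\widehat{\chi u}|\le\frac C{|\kappa|}\av{|\hat S|^2}^{1/2}+C\epsilon\,\av{|\widehat{\chi r}|^2}^{1/2}.
\]
Plancherel's theorem gives $\norm{(1-\Pi_N)\chi u}_{L^2_TL^2_x}\le C(N^{-1}+\epsilon)$. Finally, $\chi=1$ on $[\epsilon,T-\epsilon]$, so $\norm{(1-\chi)u}_{L^2_TL^2_x}\le C\sqrt\epsilon$. This proves \eqref{eq:high}.

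For fixed $N$, we already know that $\Pi_Nu_n\to\Pi_Nu$ in $C_TL^2_x$. Letting $n\to\infty$ and then $N\to\infty$, we deduce from \eqref{eq:high} that $u_n\to u$ in $L^2_TL^2_x$, hence in $X$. Moreover $e^{z_n}\to e^z$ in $C_TC^1_x$, and multiplication is continuous from $C^1_x\times H^{-\sigma}_x$ to $H^{-\sigma}_x$. This proves \eqref{eq:conv}.

It remains to check that $\Gamma$ is continuous. Let $(\rho_{0,n},z_n)\to(\rho_0,z)$. By \eqref{eq:conv} for constant data, we can choose $\epsilon_n\le1/n$ such that $\norm{\Gamma^{\epsilon_n}(\rho_{0,n},z_n)-\Gamma(\rho_{0,n},z_n)}_X\le1/n$. By \eqref{eq:conv} again, $\Gamma^{\epsilon_n}(\rho_{0,n},z_n)\to\Gamma(\rho_0,z)$. Hence $\Gamma(\rho_{0,n},z_n)\to\Gamma(\rho_0,z)$, and Proposition~\ref{prop:det} is proved.\qed

\section{Convergence of the auxiliary process}\label{sec:aux}

\begin{proposition}\label{prop:clt}
The operator $Q$ is symmetric, nonnegative and of trace class, and
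\begin{equation}\label{eq:Q}
\sum_iq_i\norm{F_i}_{H^\ell_x}^2<\infty,\qquad\sum_iq_iF_i^2=F .
\end{equation}
If the $B_i$ are independent standard Brownian motions, independent of $\rho_0$, then the series $\zeta=\sum_i\sqrt{q_i}F_iB_i$ converges in $L^2(\Omega,Z)$, and $(\rho_0^\epsilon,\zeta^\epsilon)$ converges in distribution to $(\rho_0,\zeta)$ in $L^2_x\times Z$.
\end{proposition}

The proof uses two classical theorems.
\begin{itemize}
\item \emph{Kolmogorov's criterion} \cite[Chapter I, Theorem 2.1]{RY}. Let $Y$ be a continuous Banach-valued process on $[0,T]$ with $\E\norm{Y(t)-Y(s)}^p\le C|t-s|^{p/2}$, where $p>2$. For $0<\eta<\frac12-\frac1p$, the $\eta$-H\"older seminorm of $Y$ has a $p$-th moment bounded in terms of $C,p,\eta,T$.
\item \emph{L\'evy's theorem} \cite[Theorem 13.4]{Kal}. A continuous real process which starts at $0$ and has independent increments is Gaussian.
\end{itemize}

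\subsection{Tightness}

We show that, uniformly in $\epsilon$,
\begin{equation}\label{eq:kolmo}
\E\norm{\zeta^\epsilon(t)-\zeta^\epsilon(s)}_{H^{\ell+1}_x}^p\le C|t-s|^{p/2}.
\end{equation}
Fix $x\in\T$ and a multi-index $\alpha$ with $|\alpha|\le\ell+1$. The map $G(n)=\partial^\alpha n(x)$ is a linear form on $E$ of norm at most $1$. Let $S(t)=G(I(0,t))$. Taylor's formula for $y\mapsto|y|^p$, with the substitution $y=S(s)$, reads
\[
|S(t)|^p=p(p-1)\int_0^t|S(s)|^{p-2}\,G(\bar m(s))\,\big(S(t)-S(s)\big)\,ds .
\]
The integrand is integrable by Assumption~\ref{as:moment}. Since $\nu$ is centered, \eqref{eq:mix2} gives $|\E[S(t)-S(s)\mid\F_s]|\le Cw(\bar m(s))$. Conditioning on $\F_s$ and using H\"older's inequality, we find
\[
\E|S(t)|^p\le C\int_0^t\E\big[|S(s)|^{p-2}w(\bar m(s))^2\big]ds\le C\int_0^t\big(\E|S(s)|^p\big)^{1-2/p}ds .
\]
The finite quantity $y(t)=\sup_{s\le t}\E|S(s)|^p$ thus satisfies $y(t)\le Ct\,y(t)^{1-2/p}$. Hence $y(t)\le Ct^{p/2}$, uniformly in $x$ and $\alpha$. By Minkowski's inequality in $L^{p/2}(\Omega)$,
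\[
\Big(\E\norm{I(0,t)}_{H^{\ell+1}_x}^p\Big)^{2/p}\le C\sum_{|\alpha|\le\ell+1}\int_{\T}\big(\E|\partial^\alpha I(0,t)(x)|^p\big)^{2/p}dx\le Ct .
\]
As $\zeta^\epsilon(t)-\zeta^\epsilon(s)=\epsilon I(s/\epsilon^2,t/\epsilon^2)$, stationarity gives \eqref{eq:kolmo}.

By Kolmogorov's criterion, $\zeta^\epsilon$ is bounded in probability in $C^\eta([0,T],H^{\ell+1}_x)$ for some $\eta>0$. This space embeds compactly in $C_TH^\ell_x$, so $(\zeta^\epsilon)$ is tight in $Z$.

\subsection{Identification of the limit points}

Along any sequence $\epsilon\to0$, the pairs $(\rho_0^\epsilon,\zeta^\epsilon)$ are now tight. Let $(\rho_0,\tilde\zeta)$ be a limit point in distribution. Take $0\le s<t\le T$, a bounded Lipschitz function $G$ on $H^\ell_x$, and a bounded continuous function $\Phi$ on $L^2_x\times Z$. The variable $\Phi^\epsilon=\Phi(\rho_0^\epsilon,\zeta^\epsilon(\cdot\wedge s))$ is $\F_{s/\epsilon^2}$-measurable, and $n\mapsto G(\epsilon n)$ is $C\epsilon$-Lipschitz on $E$. Therefore \eqref{eq:mix2} gives
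\[
\big|\E\big[\Phi^\epsilon\,G(\zeta^\epsilon(t)-\zeta^\epsilon(s))\big]-\E[\Phi^\epsilon]\,\E\big[G(\zeta^\epsilon(t-s))\big]\big|\le C\epsilon .
\]
In the limit, $\tilde\zeta(t)-\tilde\zeta(s)$ is independent of $(\rho_0,\tilde\zeta(\cdot\wedge s))$. So $\tilde\zeta$ has independent increments and is independent of $\rho_0$. By L\'evy's theorem, applied to its images under continuous linear forms on $H^\ell_x$, it is Gaussian.

The bound \eqref{eq:kolmo}, with $p>2$, allows us to pass to the limit in first and second moments. Thus $\tilde\zeta$ is centered, $\E\|\tilde\zeta(T)\|_{H^\ell_x}^2<\infty$, and by dominated convergence
\[
\E\big[\tilde\zeta(t,x)\tilde\zeta(t,y)\big]
=\lim_{\epsilon\to0}\int_\R(t-\epsilon^2|s|)_+\,c_{x,y}(s)\,ds=t\,k(x,y).
\]
Hence $\tilde\zeta$ is the centered Gaussian process with covariance $(s\wedge t)k(x,y)$, independent of $\rho_0$. This determines the law of the limit point, so the whole family converges.

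In particular, $k$ is continuous and $TQ$ is the covariance operator of $\tilde\zeta(T)$ in $L^2_x$. So $Q$ is symmetric, nonnegative and of trace class. The $\kappa$-th Fourier coefficient of $\tilde\zeta(T)$ has variance $T\sum_iq_i|\hat F_i(\kappa)|^2$. Multiplying by $(1+|\kappa|^2)^\ell$ and summing over $\kappa$ proves the first part of \eqref{eq:Q}. The series $\sum_iq_iF_i(x)F_i(y)$ then converges uniformly. Its sum is a continuous kernel of $Q$, so it equals $k(x,y)$, which proves the second part. By Doob's inequality, the series defining $\zeta$ converges in $L^2(\Omega,Z)$. Its sum is centered and Gaussian with the same covariance as $\tilde\zeta$, and Proposition~\ref{prop:clt} follows.\qed

\section{Solution of the limiting equation}\label{sec:limit}

\begin{proposition}\label{prop:ito}
In the setting of Definition~\ref{def:weak}, let $\zeta=\sum_i\sqrt{q_i}F_iB_i$. Then $\Gamma(\rho_0,\zeta)$ is a weak solution of \eqref{eq:strato}, and every weak solution equals it almost surely.
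\end{proposition}

\begin{proof}
We use It\^o's formula in a separable Hilbert space \cite[Theorem 4.32]{DZ}. Suppose that $dY=D\,dt+\sum_i\Sigma_i\,dB_i$, with predictable coefficients and $\int_0^T(\norm D+\sum_i\norm{\Sigma_i}^2)\,dt<\infty$ almost surely. If $\Phi$, $\Phi'$ and $\Phi''$ are uniformly continuous on bounded sets, then $d\Phi(Y)=\Phi'(Y)\,dY+\frac12\sum_i\Phi''(Y)(\Sigma_i,\Sigma_i)\,dt$.

Let $y$ be an adapted process with paths in $L^\infty_TL^2_x\cap C_TH^{-1}_x$ such that, in $H^{-2}_x$,
\[
dy=D\,dt+\delta\sum_i\sqrt{q_i}F_iy\,dB_i ,
\]
where $\delta\in\{0,1\}$ and $D$ is predictable with paths in $L^\infty_TH^{-2}_x$. Let $\xi\in H^2_x$ and $\eta=\pm1$. Since $H^\ell_x$ is a Banach algebra contained in $C^2_x$, the function $\Phi(y,z)=(y,e^{\eta z}\xi)$ is smooth on $H^{-2}_x\times H^\ell_x$, and all its derivatives are bounded on bounded sets. By \eqref{eq:Q}, It\^o's formula applies to $Y=(y,\zeta)$ and gives
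\begin{equation}\label{eq:ito}
d(y,e^{\eta\zeta}\xi)=\big(D+(\tfrac12+\delta\eta)Fy,\,e^{\eta\zeta}\xi\big)\,dt+(\delta+\eta)\sum_i\sqrt{q_i}\,(F_iy,e^{\eta\zeta}\xi)\,dB_i .
\end{equation}

\emph{Existence.} Let $\rho=\Gamma(\rho_0,\zeta)$. By Section~\ref{sec:uniq}, $\rho(t)=\Gamma(\rho_0,\zeta(\cdot\wedge t))(t)$, so $\rho$ is adapted, $\Gamma$ being continuous. Take $y=e^{-\zeta}\rho$, $D=e^{-\zeta}\Delta_K\rho$, $\delta=0$ and $\eta=1$. Then \eqref{eq:ito} is exactly \eqref{eq:weak}.

\emph{Uniqueness.} Let $\rho$ be a weak solution. Take $y=\rho$, $D=\Delta_K\rho+\frac12F\rho$, $\delta=1$ and $\eta=-1$. The stochastic integral and the terms containing $F$ cancel in \eqref{eq:ito}, leaving
\[
d(e^{-\zeta}\rho,\xi)=(e^{-\zeta}\Delta_K\rho,\xi)\,dt .
\]
Letting $\xi$ run through a countable dense set, we see that $e^{-\zeta}\rho$ almost surely solves \eqref{eq:u} with $z=\zeta$. Hence $\rho=\Gamma(\rho_0,\zeta)$.
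\end{proof}

\section{Convergence of the density}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Definition~\ref{def:weak}, $\rho_0$ is independent of the $B_i$. The assertions on existence, uniqueness and the law of $\rho$ therefore follow from Proposition~\ref{prop:ito}.

Let $\epsilon\to0$ along a sequence. For $R>0$ and a compact set $\mathcal K\subset L^2_x\times Z$, we have
\begin{equation}\label{eq:unif}
\sup\big\{\norm{\Gamma^\epsilon(g_0,z)-\Gamma(\av{g_0},z)}_X:\ \norm{g_0}\le R,\ (\av{g_0},z)\in\mathcal K\big\}\longrightarrow0 .
\end{equation}
Indeed, from any sequence of such data we can extract a subsequence along which $(\av{g_0},z)$ converges. Both terms then have the same limit, by Proposition~\ref{prop:det}.

By Assumption~\ref{as:init} and the tightness of $(\rho_0^\epsilon,\zeta^\epsilon)$, we can choose $R$ and $\mathcal K$ so that the data $(f_0^\epsilon/\M,\zeta^\epsilon)$ satisfy the constraints in \eqref{eq:unif} with probability as close to $1$ as we wish, uniformly along the sequence. Lemma~\ref{lem:change} then shows that
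\[
\norm{\rho^\epsilon-\Gamma(\rho_0^\epsilon,\zeta^\epsilon)}_X\longrightarrow0\quad\text{in probability.}
\]
By Proposition~\ref{prop:clt} and the continuity of $\Gamma$, the variable $\Gamma(\rho_0^\epsilon,\zeta^\epsilon)$ converges in distribution in $X$ to $\Gamma(\rho_0,\zeta)$, which is the weak solution $\rho$. By Slutsky's lemma, $\rho^\epsilon$ converges in distribution to $\rho$ in $X$, and thus in both $C_TH^{-\sigma}_x$ and $L^2_TL^2_x$.
\end{proof}

\end{document}
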